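\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wS}{\widetilde\Sigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Growth of multipliers]{Growth of multipliers of pseudo-Anosov maps on character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperbolic structure of its mapping torus gives a pseudo-Anosov homeomorphism a fixed point on the $\SL_N(\CC)$-character variety of the surface. We prove that the spectral radius of the derivative at this point has an exponential growth rate in $N$, and we compute it from the periodic orbits. When the invariant foliations are orientable, the rate is the least distance by which the fiber must be moved to go once around the mapping torus. In general this distance is an upper bound, which is approached in finite covers. We deduce an upper bound for the hyperbolic volume.
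\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact, connected, oriented surface with $\chi(\Sigma)<0$, and let $\phi\colon\Sigma\to\Sigma$ be an orientation preserving pseudo-Anosov homeomorphism with dilatation $\lambda$. By Thurston's theorem, the interior of the mapping torus $M$ is hyperbolic of finite volume. Write $\Gamma=\pi_1(M)$ and let $\rho\colon\Gamma\to\SL_2(\CC)$ be a lift of the holonomy. The restriction of $\Sym^{N-1}\circ\rho$ to $\pi_1(\Sigma)$ is a fixed point of $\phi$ on the $\SL_N(\CC)$-character variety of $\Sigma$, taken relative to the boundary. We call the eigenvalues of the derivative at this point the \emph{multipliers}, and we denote their largest modulus by $R_N(\phi)$.

Kapovich \cite{Ka} proved that no multiplier has modulus one when $N=2$ and $\Sigma$ is closed. B\'enard, Dubois, Heusener and Porti \cite{BDHP} proved this for all $N$ and $\Sigma$, and identified the multipliers with roots of twisted Alexander polynomials. Their asymptotic formula for the Mahler measure, which builds on \cite{Mu,MP}, implies that $R_N(\phi)$ grows at least exponentially. That formula controls a sum over all the roots. It does not show that the largest one has a growth rate, nor what the rate is. This is the question we study here.

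We begin with orientable foliations, where the answer is a metric invariant. Let $\alpha\colon\Gamma\to\ZZ$ be the class of the fibration. The group $\Gamma$ acts on $\HH^3$ by the holonomy. It also acts on the universal covering $\wS$, the elements of $\alpha^{-1}(k)$ being the lifts of $\phi^k$. Choose $\tau\in\alpha^{-1}(1)$ and define the \emph{displacement} of $\phi$ by
$$
D(\phi)=\inf_f\ \max_{x\in\wS}\ d\big(\tau f(x),f(\tau x)\big),
$$
where $f\colon\wS\to\HH^3$ runs over the continuous $\pi_1(\Sigma)$-equivariant maps. Thus $D(\phi)$ measures how far some point of the fiber has to travel when the fiber is pushed once around $M$.

\begin{theorem}\label{thm:orientable}
If the invariant foliations of $\phi$ are orientable, then
$$
\lim_{N\to\infty}\frac{\log R_N(\phi)}{N}=D(\phi).
$$
\end{theorem}

The general statement involves periodic orbits. For $k\geq1$ and $x\in\Fix(\phi^k)$, let $g_x\in\alpha^{-1}(k)$ be the element that fixes a lift of $x$. It depends on $k$, and it is well defined up to conjugation. Let $\mu_x$ be the eigenvalue of $\rho(g_x)$ with $|\mu_x|\geq1$, and put $z_x=\mu_x^2$. The translation length of $g_x$ in $\HH^3$ is $\ell(g_x)=\log|z_x|$.

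\begin{definition}\label{def:reduced}
For $z\in\CC$ with $|z|>1$, put
$$
W_k(z)=\sum_{x\in\Fix(\phi^k),\ z_x=z}\ind(\phi^k,x),
$$
where $\ind$ is the fixed point index. The \emph{reduced displacement} is
$$
D_*(\phi)=\sup\Big\{\frac{\log|z|}{k}\ \Big|\ W_k(z)\neq0\Big\}.
$$
\end{definition}

We use the convention $\sup\emptyset=0$. Our main result holds for every pseudo-Anosov homeomorphism.

\begin{theorem}\label{thm:main}
We have $R_N(\phi)\leq\lambda\, e^{(N-1)D_*(\phi)}$ for all $N\geq2$, and
$$
\lim_{N\to\infty}\frac{\log R_N(\phi)}{N}=D_*(\phi).
$$
\end{theorem}

Theorem~\ref{thm:orientable} follows by comparing the two displacements.

\begin{theorem}\label{thm:compare}
We have
$$
D(\phi)=\sup\Big\{\frac{\ell(g_x)}{k}\ \Big|\ k\geq1,\ x\in\Fix(\phi^k)\Big\},
$$
hence $D_*(\phi)\leq D(\phi)$. Equality holds if the invariant foliations are orientable. It also holds if the supremum is attained by a finite, nonzero number of periodic orbits.
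\end{theorem}

\begin{remark}\label{rem:open}
We do not prove that $D_*(\phi)=D(\phi)$ for every $\phi$, and we know no example where this fails. By Lemmas~\ref{lem:coherent} and~\ref{lem:cases}, in such an example every periodic orbit with $\ell(g_x)/k>D_*(\phi)$ would share its period and its complex length, up to iteration, with infinitely many other periodic orbits.
\end{remark}

Any such difference disappears in the limit over finite covers.

\begin{theorem}\label{thm:covers}
For every pseudo-Anosov homeomorphism $\phi$,
$$
\sup_{\phi'}\ \frac1q\lim_{N\to\infty}\frac{\log R_N(\phi')}{N}=D(\phi),
$$
where $\phi'$ runs over the lifts of the powers $\phi^q$, $q\geq 1$, to connected finite covers of $\Sigma$.
\end{theorem}

This may be compared with the case of trivial coefficients. There, McMullen \cite{Mc} proved that for a closed surface with an odd order singularity, the homological spectral radii of the lifts stay bounded away from $\lambda$.

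We also treat one symmetric power at a time. Let $\Delta_n(t)$ be the Alexander polynomial of $(M,\alpha)$ twisted by $\Sym^{n-1}\circ\rho$, normalized as in \cite{BDHP}. If $\partial\Sigma\neq\emptyset$, we choose the lift $\rho$ to have trace $-2$ on each component of $\partial\Sigma$, which is possible by \cite[Proposition~3.2]{MP}. Let $r_n$ be the largest modulus of a root of $\Delta_n$.

\begin{theorem}\label{thm:individual}
There is an integer $m\geq1$, depending only on the degree of the field generated by the traces of $\rho$, such that $(\log r_n)/n$ converges along each residue class modulo $m$. In both cases of equality listed in Theorem~\ref{thm:compare}, the limit along $n\equiv1\pmod m$ is $D(\phi)/2$.
\end{theorem}

Proposition~\ref{prop:classes} gives a formula for each of these limits. Comparing the largest root with the Mahler measure, we obtain:

\begin{corollary}\label{cor:volume}
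For every pseudo-Anosov homeomorphism $\phi$,
$$
\vol(M)\leq\pi\,|\chi(\Sigma)|\,D_*(\phi)\leq\pi\,|\chi(\Sigma)|\,D(\phi).
$$
\end{corollary}

\subsection*{Summary of the proof}
The twisted Lefschetz formula of Fried and Jiang expresses the trace of $\phi^k$, with coefficients in the $n$-dimensional symmetric power, as a sum over $\Fix(\phi^k)$. For fixed $n$ and large $k$, this bounds the spectral radius from above. For fixed $k$, it is an exponential sum in $n$, and each nonzero term gives a lower bound. The two bounds agree to first order in $N$.

To identify the limit, we pass from $D(\phi)$ to periodic orbits by a barycenter argument, as in Bochi--Navas \cite{BN}, and by the Berger--Wang theorem \cite{BW}. It remains to prevent cancellation between orbits. Orientability does this for the same reason that it makes $\lambda$ a homological spectral radius, see \cite{BB}. In general we separate orbits in finite quotients, a method also used by Liu \cite{Li}. Theorem~\ref{thm:individual} requires in addition a consequence of the subspace theorem.

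\subsection*{Organization of the paper}
Section~\ref{sec:trace} contains the trace formula. In Section~\ref{sec:growth} we prove Theorem~\ref{thm:main} and the first inequality of Corollary~\ref{cor:volume}. Section~\ref{sec:displacement} proves Theorems~\ref{thm:compare} and~\ref{thm:covers}, and Section~\ref{sec:individual} proves Theorem~\ref{thm:individual}. The facts on exponential sums are collected in Appendix~\ref{app}.

\section{Twisted homology and periodic orbits}\label{sec:trace}

We recall the properties of fixed points that we need, and then relate them to the multipliers.

\subsection{Fixed points}
When $\Sigma$ has boundary we use the standard model of $\phi$, obtained by blowing up the punctures. It has finitely many periodic points on $\partial\Sigma$. The following facts are classical \cite{FLP,BK}.

\begin{enumerate}[(F1)]
\item The set $\Fix(\phi^k)$ is finite, and $\sum_{x\in\Fix(\phi^k)}|\ind(\phi^k,x)|\leq C\lambda^k$, with $C$ independent of $k$.
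\item Let $x$ be an interior fixed point with $p\geq2$ unstable prongs, where $p=2$ at a regular point. Its index is $1-p$ if $\phi^k$ preserves each prong, and $1$ otherwise.
\item An element of $\alpha^{-1}(k)$, $k\geq1$, that is not peripheral fixes at most one point of $\wS$, and this point is interior.
\end{enumerate}

The elements $g_x$ are nontrivial, so they are parabolic or loxodromic. They are parabolic exactly when they are peripheral, and then $\mu_x=\pm1$. Since $M$ has a shortest closed geodesic, there is $c_0>0$ such that
\begin{equation}\label{eq:systole}
|\mu_x-\mu_x^{-1}|\geq c_0\qquad\text{whenever }|\mu_x|>1.
\end{equation}

\subsection{The trace formula}
Let $V_n=\Sym^{n-1}\circ\rho$, with $n\geq2$, and let $\sigma$ be a finite-dimensional unitary representation of $\Gamma$. The group $\Gamma$ acts diagonally on $C_*(\wS)\otimes V_n\otimes\sigma$. The $\pi_1(\Sigma)$-coinvariants of this complex compute $H_*(\Sigma;V_n\otimes\sigma)$, so $\tau$ acts on this homology. We write $\Phi_{n,\sigma}$ for its action on $H_1$, and $r_n(\sigma)$ for the spectral radius of $\Phi_{n,\sigma}$.

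\begin{lemma}\label{lem:trace}
The space $H_1(\Sigma;V_n\otimes\sigma)$ has dimension $n\,|\chi(\Sigma)|\dim\sigma$, and for $k\geq1$,
\begin{equation}\label{eq:trace}
\tr\Phi_{n,\sigma}^k=-\sum_{x\in\Fix(\phi^k)}\ind(\phi^k,x)\,\tr\sigma(g_x)\,
\big(\mu_x^{n-1}+\mu_x^{n-3}+\dots+\mu_x^{1-n}\big).
\end{equation}
\end{lemma}

\begin{proof}
The group $\pi_1(\Sigma)$ is an infinite normal subgroup of a lattice, so its image is Zariski dense in $\SL_2(\CC)$. The restriction of $V_n$ to it is therefore irreducible, and it is unbounded. A nonzero invariant vector in $V_n\otimes\sigma$ would embed $V_n^*\cong V_n$ in a unitary representation of $\pi_1(\Sigma)$, which is impossible. The same holds for the dual of $V_n\otimes\sigma$. Hence $H_0=H_2=0$, and the Euler characteristic gives the dimension.

For a representation $E$ of $\Gamma$, the twisted Lefschetz formula \cite{Fr,Ji} states that
$$
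\sum_i(-1)^i\tr\big(\tau^k\mid H_i(\Sigma;E)\big)=\sum_{x\in\Fix(\phi^k)}\ind(\phi^k,x)\tr E(g_x).
$$
Taking $E=V_n\otimes\sigma$ gives \eqref{eq:trace}.
\end{proof}

\subsection{Multipliers and twisted Alexander polynomials}
We use the following results of \cite{BDHP}.

\begin{theorem}[\cite{BDHP}, Introduction and Appendix~C]\label{thm:BDHP}
\leavevmode
\begin{enumerate}[(a)]
\item The roots of $\Delta_n$ are invariant under $t\mapsto1/t$. Apart from roots of unity, they are the eigenvalues of $\Phi_{n,1}$.
\item The multipliers for $\SL_N(\CC)$ are the roots of $\prod_{j=1}^{N-1}\Delta_{2j+1}$.
\item Counting roots with multiplicity,
$$
\lim_{n\to\infty}\frac1{n^2}\sum_{\Delta_n(t)=0}\big|\log|t|\big|=\frac{\vol(M)}{2\pi}.
$$
\end{enumerate}
\end{theorem}

In particular $r_n=r_n(1)$ and
\begin{equation}\label{eq:RN}
R_N(\phi)=\max_{1\leq j\leq N-1}r_{2j+1}.
\end{equation}

\section{Growth of the multipliers}\label{sec:growth}

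We prove Theorem~\ref{thm:main} with a unitary twist, which will be needed for finite covers. Define $W_k^\sigma(z)$ as in Definition~\ref{def:reduced}, with each index multiplied by $\tr\sigma(g_x)$. Let $D_*^\sigma$ be the corresponding supremum, and put
$$
R_N^\sigma=\max_{1\leq j\leq N-1}r_{2j+1}(\sigma).
$$
The number $D_*^\sigma$ is finite, by \eqref{eq:easy} below.

\begin{proposition}\label{prop:growth}
We have $r_{2j+1}(\sigma)\leq\lambda\,e^{jD_*^\sigma}$ for all $j\geq1$, and
$$
\lim_{N\to\infty}\frac{\log R_N^\sigma}{N}=D_*^\sigma.
$$
\end{proposition}

\begin{proof}
Put $T_k(j)=\tr\Phi_{2j+1,\sigma}^k$. For $n=2j+1$, the last factor in \eqref{eq:trace} is $\sum_{i=-j}^{j}z_x^i$, which depends only on $z_x$. Group the terms according to $z_x$. The groups with $|z_x|>e^{kD_*^\sigma}$ have total coefficient zero. By (F1), the remaining ones give
$$
|T_k(j)|\leq C\lambda^k(\dim\sigma)(2j+1)\,e^{jkD_*^\sigma}.
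$$
Taking $k$-th roots and applying Lemma~\ref{lem:radius} proves the first assertion. It follows that $\limsup(\log R_N^\sigma)/N\leq D_*^\sigma$.

For the opposite inequality, fix $k$ and $z$ with $|z|>1$ and $W_k^\sigma(z)\neq0$. For $j\geq2$,
$$
T_k(j-1)-T_k(j)=\sum_{x\in\Fix(\phi^k)}\ind(\phi^k,x)\tr\sigma(g_x)\,\big(z_x^j+z_x^{-j}\big).
$$
This is an exponential sum in $j$, with a number $s$ of distinct bases. Since $|z_x^{-1}|\leq1$, the coefficient of $z^j$ is $W_k^\sigma(z)$. Apply Lemma~\ref{lem:vandermonde} to the $s$ integers $N-s,\dots,N-1$. We find $c>0$ such that, for all large $N$,
$$
c\,|z|^N\leq\max_{1\leq j\leq N-1}|T_k(j)|\leq2N\,|\chi(\Sigma)|(\dim\sigma)\,(R_N^\sigma)^k.
$$
The second inequality uses the dimension in Lemma~\ref{lem:trace}. Hence
$$
\liminf_{N\to\infty}\frac{\log R_N^\sigma}{N}\geq\frac{\log|z|}{k},
$$
and we take the supremum over $k$ and $z$. If there is no such pair, then $D_*^\sigma=0$, and the lower bound holds because $R_N^\sigma$ is positive and nondecreasing.
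\end{proof}

Theorem~\ref{thm:main} is the case $\sigma=1$, by \eqref{eq:RN}.

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Let $n=2j+1$. The polynomial $\Delta_n$ has at most $n|\chi(\Sigma)|$ roots. By Theorem~\ref{thm:BDHP}(a) and Proposition~\ref{prop:growth}, each root satisfies $\big|\log|t|\big|\leq jD_*(\phi)+\log\lambda$. Sum over the roots, divide by $n^2$ and let $j\to\infty$. Theorem~\ref{thm:BDHP}(c) gives
$$
\frac{\vol(M)}{2\pi}\leq\frac{|\chi(\Sigma)|\,D_*(\phi)}{2}.
$$
The second inequality of the corollary is part of Theorem~\ref{thm:compare}.
\end{proof}

\section{The displacement}\label{sec:displacement}

We first express $D(\phi)$ by periodic orbits. Then we give conditions under which an orbit cannot be cancelled, and finally we pass to finite covers.

\subsection{A min-max formula}
Put
$$
L=\sup\Big\{\frac{\ell(g)}{\alpha(g)}\ \Big|\ g\in\Gamma,\ \alpha(g)>0,\ g\text{ fixes a point of }\wS\Big\}.
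$$
This is the supremum in Theorem~\ref{thm:compare}.

\begin{proposition}\label{prop:minmax}
We have $D(\phi)=L$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the space of continuous $\pi_1(\Sigma)$-equivariant maps $\wS\to\HH^3$. It is nonempty because $\HH^3$ is contractible. The supremum distance $d_\infty$ is finite on $\mathcal F$ because $\Sigma$ is compact. The formula $(Sf)(x)=\tau^{-1}f(\tau x)$ defines an isometry $S$ of $\mathcal F$, and $D(\phi)=\inf_fd_\infty(f,Sf)$. By equivariance,
\begin{equation}\label{eq:Sk}
d\big(f(x),(S^kf)(x)\big)=d\big(gf(x),f(gx)\big)\qquad\text{for every }g\in\alpha^{-1}(k).
\end{equation}
If $g$ fixes $x$, this gives $\ell(g)\leq k\,d_\infty(f,Sf)$. Hence
\begin{equation}\label{eq:easy}
L\leq D(\phi)<\infty.
\end{equation}

Conversely, fix $f\in\mathcal F$, and let $f_k(x)$ be the barycenter of the points $(S^if)(x)$, $0\leq i<k$. In a Hadamard space the barycenter commutes with isometries, and it is $1$-Lipschitz for the $L^1$-Wasserstein distance \cite[Theorem~6.3]{St}. So $f_k\in\mathcal F$, and $(Sf_k)(x)$ is the barycenter of the points $(S^if)(x)$, $1\leq i\leq k$. The two families differ in one point, therefore
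$$
D(\phi)\leq d_\infty(f_k,Sf_k)\leq\frac1k\,d_\infty(f,S^kf).
$$
It remains to show that the upper limit of the right-hand side is at most $L$.

Take a Markov partition for $\phi$ \cite{FLP}, and choose a lift $P_i\subset\wS$ of each rectangle. Form a finite directed graph, with an edge $i\to j$ labelled $g$ for each $g\in\alpha^{-1}(1)$ such that the interiors of $gP_i$ and $P_j$ meet. The label of a path with successive labels $g_1,\dots,g_k$ is $g_k\cdots g_1$.

For a dense set of points $x\in P_i$, there is a path of length $k$ from $i$ to some $j$ whose label $g$ satisfies $gx\in P_j$. Let $o\in\HH^3$ be the point fixed by $\operatorname{SU}(2)$, so that $d(o,go)=2\log\|\rho(g)\|$. Since $f$ is bounded on $\bigcup P_i$, equation \eqref{eq:Sk} gives
$$
d_\infty(f,S^kf)\leq2\log\max_g\|\rho(g)\|+C',
$$
where $g$ runs over the labels of the paths of length $k$, and $C'$ does not depend on $k$.

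To an edge $i\to j$ labelled $g$, associate the matrix $E_{ji}\otimes\rho(g)$, where $E_{ji}$ is a matrix unit. The Berger--Wang theorem \cite{BW} states that, for a finite set of matrices,
$$
\lim_{k\to\infty}\max\|A_k\cdots A_1\|^{1/k}=\sup_k\max\operatorname{spr}(A_k\cdots A_1)^{1/k},
$$
where $\operatorname{spr}$ is the spectral radius. In our case a product vanishes unless its edges form a path, and it is nilpotent unless that path is closed. By the Markov property, the label $g$ of a closed path of length $k$ fixes a point of $\wS$ or is peripheral. In both cases $\operatorname{spr}\rho(g)=e^{\ell(g)/2}\leq e^{kL/2}$. Thus $\limsup\frac1kd_\infty(f,S^kf)\leq L$.
\end{proof}

\subsection{Orbits that do not cancel}
Let $\gamma$ be a periodic orbit of $\phi$, with least period $p(\gamma)$. Let $z(\gamma)$ be the number $z_x$ for $x\in\gamma$ and $k=p(\gamma)$. For a multiple $k$ of $p(\gamma)$ we then have $z_x=z(\gamma)^{k/p(\gamma)}$. Call $\gamma$ \emph{loxodromic} if $|z(\gamma)|>1$, and define its \emph{speed} by
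$$
s(\gamma)=\frac{\log|z(\gamma)|}{p(\gamma)}.
$$
So $L$ is the supremum of the speeds. It is positive, by the first inequality of Corollary~\ref{cor:volume}.

\begin{definition}
Two loxodromic orbits $\gamma$ and $\delta$ are \emph{equivalent} if $z(\gamma)^{k/p(\gamma)}=z(\delta)^{k/p(\delta)}$ for some common multiple $k$ of their periods. A loxodromic orbit $\gamma$ is \emph{coherent} if, for some multiple $k$ of $p(\gamma)$, every fixed point of $\phi^k$ whose orbit is equivalent to $\gamma$ has negative index.
\end{definition}

Equivalent orbits have the same speed.

\begin{lemma}\label{lem:coherent}
If $\gamma$ is coherent, then $D_*(\phi)\geq s(\gamma)$.
\end{lemma}

\begin{proof}
Take $k$ as in the definition and $z=z(\gamma)^{k/p(\gamma)}$. Every point that contributes to $W_k(z)$ lies on an orbit equivalent to $\gamma$, and the points of $\gamma$ contribute. Hence $W_k(z)<0$.
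\end{proof}

\begin{lemma}\label{lem:cases}
A loxodromic orbit $\gamma$ is coherent in each of the following cases:
\begin{enumerate}[(a)]
\item the invariant foliations are orientable;
\item only finitely many orbits are equivalent to $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Loxodromic orbits lie in the interior of $\Sigma$, so (F2) applies to them.

In case (a), choose an even multiple $k$ of $p(\gamma)$ such that $\phi^k$ fixes every interior singular point and each of its prongs. Since $k$ is even, $\phi^k$ preserves the orientation of the unstable foliation. It therefore preserves both prongs at each regular fixed point. So all interior fixed points of $\phi^k$ have negative index.

In case (b), choose $k$ such that $\phi^k$ fixes every point of the orbits equivalent to $\gamma$, and every prong at these points.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:compare} and~\ref{thm:orientable}]
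The formula for $D(\phi)$ is Proposition~\ref{prop:minmax}. If the foliations are orientable, every loxodromic orbit is coherent. If the speed $L$ is attained by finitely many orbits, each of them is coherent by Lemma~\ref{lem:cases}(b). In both cases $L$ is the supremum of the speeds of the coherent orbits, so $D_*(\phi)\geq L$ by Lemma~\ref{lem:coherent}. This proves Theorem~\ref{thm:compare}, and Theorem~\ref{thm:orientable} then follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Finite covers}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
If $\phi'$ lifts $\phi^q$, then its mapping torus covers $M$, and the class of its fibration is the restriction of $\alpha/q$. Proposition~\ref{prop:minmax} gives $D_*(\phi')\leq D(\phi')\leq qD(\phi)$. With Theorem~\ref{thm:main}, this proves one inequality.

For the other, let $\gamma$ be a loxodromic orbit. Put $k=p(\gamma)$ and $z=z(\gamma)$, and let $g=g_y$ for some $y\in\gamma$. By (F3), if $x\in\Fix(\phi^k)$ and $g_x$ is conjugate to $g$ in $\Gamma$, then $x\in\gamma$. Indeed, the conjugating element maps the fixed point of $g_x$ in $\wS$ to that of $g$.

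The group $\Gamma$ is conjugacy separable \cite{HWZ}. So it has a finite quotient $Q$ in which $g$ is not conjugate to any $g_x$ with $x\in\Fix(\phi^k)\setminus\gamma$. Consider the formal sum of conjugacy classes of $Q$
$$
\sum_{x\in\Fix(\phi^k),\ z_x=z}\ind(\phi^k,x)\,[g_x].
$$
The coefficient of $[g]$ is $k\ind(\phi^k,y)$, which is nonzero by (F2). Irreducible characters span the class functions, so $W_k^\sigma(z)\neq0$ for some irreducible representation $\sigma$ of $Q$. By Proposition~\ref{prop:growth},
\begin{equation}\label{eq:sigma}
\lim_{N\to\infty}\frac{\log R_N^\sigma}{N}\geq s(\gamma).
\end{equation}

Let $M'$ be the cover associated to $\Gamma'=\ker(\Gamma\to Q)$, and write $\alpha(\Gamma')=q\ZZ$. It fibers with connected fiber $\Sigma'$, and its monodromy $\phi'$ lifts $\phi^q$. The space $H_1(\Sigma;V_n\otimes\CC[Q])$ is the homology, with coefficients in $V_n$, of the preimage of $\Sigma$ in $M'$. This preimage consists of $q$ copies of $\Sigma'$. The element $\tau$ permutes the corresponding summands cyclically, and $\tau^q$ acts on each of them as $\phi'$ does. Since $\sigma$ is a summand of $\CC[Q]$, equation \eqref{eq:RN} for $\phi'$ gives $R_N(\phi')\geq(R_N^\sigma)^q$. We conclude by \eqref{eq:sigma}, letting $s(\gamma)$ tend to $L=D(\phi)$.
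\end{proof}

\section{Individual symmetric powers}\label{sec:individual}

Section~\ref{sec:growth} gives a large root for some $n$ in every interval of a fixed length. To obtain one for every large $n$ in a residue class, we use that the $\mu_x$ are algebraic.

By Mostow rigidity, the traces of $\rho$ generate a number field, of degree $d$ say. Each $\mu_x$ has degree at most two over this field, so a quotient $\mu_x/\mu_y$ has degree at most $4d$ over $\mathbb Q$. Let $m$ be the least common multiple of the orders of the roots of unity of degree at most $4d$. Then
\begin{equation}\label{eq:nondegenerate}
\mu_x^m/\mu_y^m\text{ is a root of unity}\quad\Longrightarrow\quad\mu_x^m=\mu_y^m.
\end{equation}
For $1\leq a\leq m$, $k\geq1$ and $|\beta|>1$, put
$$
C_{k,a}(\beta)=\sum_{x\in\Fix(\phi^k),\ \mu_x^m=\beta}\ind(\phi^k,x)\,\frac{\mu_x^a}{\mu_x-\mu_x^{-1}},
$$
and
$$
D_a=\sup\Big\{\frac{2\log|\beta|}{mk}\ \Big|\ C_{k,a}(\beta)\neq0\Big\}.
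$$
Proposition~\ref{prop:minmax} shows that $D_a\leq D(\phi)$.

\begin{proposition}\label{prop:classes}
Along $n\equiv a\pmod m$, the sequence $(\log r_n)/n$ converges to $D_a/2$.
\end{proposition}

\begin{proof}
Write $n=a+mh$. If $|\mu_x|>1$, the last factor in \eqref{eq:trace} equals $(\mu_x^n-\mu_x^{-n})/(\mu_x-\mu_x^{-1})$. If $\mu_x=\pm1$, it has modulus $n$. By \eqref{eq:systole} and (F1),
\begin{equation}\label{eq:expansion}
\Big|\tr\Phi_{n,1}^k+\sum_{|\beta|>1}C_{k,a}(\beta)\,\beta^h\Big|\leq C_1\,n\,\lambda^k,
\end{equation}
with $C_1$ independent of $n$ and $k$.

If $C_{k,a}(\beta)\neq0$, then $|\beta|^{1/m}\leq e^{kD_a/2}$. By \eqref{eq:systole} and (F1) again, the sum in \eqref{eq:expansion} has modulus at most $c_0^{-1}C\lambda^ke^{nkD_a/2}$. Lemma~\ref{lem:radius} gives
$$
r_n\leq\lambda\,e^{nD_a/2}.
$$

Now fix $k$ and $\beta_0$ with $C_{k,a}(\beta_0)\neq0$. The sum in \eqref{eq:expansion} has algebraic bases and algebraic coefficients. By \eqref{eq:nondegenerate}, no quotient of two distinct bases is a root of unity. For $0<\varepsilon<1$ and all large $h$, Theorem~\ref{thm:Sunit} shows that its modulus is at least $|\beta_0|^{(1-\varepsilon)h}$. The error in \eqref{eq:expansion} is linear in $h$, so for large $h$
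$$
n\,|\chi(\Sigma)|\,r_n^k\geq|\tr\Phi_{n,1}^k|\geq\tfrac12|\beta_0|^{(1-\varepsilon)h}.
$$
Thus $\liminf(\log r_n)/n\geq\log|\beta_0|/(mk)$ along the residue class, and we take the supremum over $k$ and $\beta_0$. If there is no such pair, then $D_a=0$ and the lower bound follows from $r_n\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:individual}]
Convergence is Proposition~\ref{prop:classes}. In both cases of Theorem~\ref{thm:compare}, $D(\phi)$ is the supremum of the speeds of the coherent orbits. So it suffices to prove that $D_1\geq s(\gamma)$ for every coherent orbit $\gamma$.

Take $k$ as in the definition of coherence, and let $\beta=\mu_y^m$ for a point $y\in\gamma\subset\Fix(\phi^k)$. Every point $x$ with $\mu_x^m=\beta$ lies on an orbit equivalent to $\gamma$, so it has negative index. Moreover
$$
\operatorname{Re}\frac{\mu_x}{\mu_x-\mu_x^{-1}}=\operatorname{Re}\frac1{1-z_x^{-1}}>\frac12,
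$$
because $|z_x|>1$. Hence $\operatorname{Re}C_{k,1}(\beta)<0$, and $D_1\geq2\log|\beta|/(mk)=s(\gamma)$.
\end{proof}

\appendix
\section{Review on exponential sums}\label{app}

We gather three standard facts.

\begin{lemma}\label{lem:radius}
The spectral radius of a complex square matrix $A$ is $\limsup_{k\to\infty}|\tr A^k|^{1/k}$.
\end{lemma}

\begin{proof}
If the $t_i$ are the eigenvalues, then $\sum_{k\geq1}(\tr A^k)u^k=\sum_it_iu/(1-t_iu)$. The poles of this function are exactly the inverses of the nonzero eigenvalues, and they determine its radius of convergence.
\end{proof}

\begin{lemma}\label{lem:vandermonde}
Let $u(j)=\sum_{i=1}^sc_iz_i^j$, where the $z_i\in\CC^*$ are distinct and $c_1\neq0$. There is $c>0$ such that, for every $j$,
$$
\max_{0\leq l<s}|u(j+l)|\geq c\,|z_1|^j.
$$
\end{lemma}

\begin{proof}
Write $\prod_{i\geq2}(X-z_i)=\sum_{l=0}^{s-1}b_lX^l$. Then
$$
\sum_{l=0}^{s-1}b_l\,u(j+l)=c_1z_1^j\prod_{i\geq2}(z_1-z_i).\qedhere
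$$
\end{proof}

The last fact is a consequence of the subspace theorem, due to Evertse \cite{Ev} and to van der Poorten and Schlickewei.

\begin{theorem}\label{thm:Sunit}
Let $u(h)=\sum_{i=1}^sc_i\beta_i^h$, where the $c_i$ and $\beta_i$ are nonzero algebraic numbers. Assume that no $\beta_i/\beta_j$, $i\neq j$, is a root of unity, and that $B=\max|\beta_i|>1$. Then, for every $\varepsilon>0$, we have $|u(h)|\geq B^{(1-\varepsilon)h}$ for all large $h$.
\end{theorem}

A proof for algebraic integers $\beta_i$ is given in the appendix of \cite{FH}. The general case follows by multiplying all the $\beta_i$ by a common denominator and decreasing $\varepsilon$.

\begin{thebibliography}{99}

\bibitem{BB} G.~Band and P.~Boyland, \emph{The Burau estimate for the entropy of a braid}, Algebr. Geom. Topol. 7 (2007).

\bibitem{BDHP} L.~B\'enard, J.~Dubois, M.~Heusener and J.~Porti, \emph{Asymptotics of twisted Alexander polynomials and hyperbolic volume}, Indiana Univ. Math. J. 71 (2022).

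\bibitem{BW} M.~A. Berger and Y.~Wang, \emph{Bounded semigroups of matrices}, Linear Algebra Appl. 166 (1992).

\bibitem{BK} J.~S. Birman and M.~E. Kidwell, \emph{Fixed points of pseudo-Anosov diffeomorphisms of surfaces}, Adv. Math. 46 (1982).

\bibitem{BN} J.~Bochi and A.~Navas, \emph{A geometric path from zero Lyapunov exponents to rotation cocycles}, Ergodic Theory Dynam. Systems 35 (2015).

\bibitem{Ev} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984).

\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{Fr} D.~Fried, \emph{Homological identities for closed orbits}, Invent. Math. 71 (1983).

\bibitem{FH} C.~Fuchs and S.~Heintze, \emph{On the growth of linear recurrences in function fields}, Bull. Aust. Math. Soc. 104 (2021).

\bibitem{HWZ} E.~Hamilton, H.~Wilton and P.~Zalesskii, \emph{Separability of double cosets and conjugacy classes in 3-manifold groups}, J. Lond. Math. Soc. 87 (2013).

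\bibitem{Ji} B.~Jiang, \emph{Estimation of the number of periodic orbits}, Pacific J. Math. 172 (1996).

\bibitem{Ka} M.~Kapovich, \emph{On the dynamics of pseudo-Anosov homeomorphisms on representation varieties of surface groups}, Ann. Acad. Sci. Fenn. Math. 23 (1998).

\bibitem{Li} Y.~Liu, \emph{Virtual homological spectral radius of surface automorphisms}, J. Amer. Math. Soc. 33 (2020).

\bibitem{Mc} C.~T. McMullen, \emph{Entropy on Riemann surfaces and the Jacobians of finite covers}, Comment. Math. Helv. 88 (2013).

\bibitem{MP} P.~Menal-Ferrer and J.~Porti, \emph{Higher-dimensional Reidemeister torsion invariants for cusped hyperbolic 3-manifolds}, J. Topol. 7 (2014).

\bibitem{Mu} W.~M\"uller, \emph{The asymptotics of the Ray--Singer analytic torsion of hyperbolic 3-manifolds}, in Metric and Differential Geometry, Progr. Math. 297, Birkh\"auser, 2012.

\bibitem{St} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).

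\end{thebibliography}
\end{document}
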